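# Minimax and Adaptive Estimation of the Conditional Mean Operator under Bandable Covariances in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficient matrix of a Gaussian regression with $p_0$ covariates and $q$ responses whose joint covariance is bandable with exponent $\alpha>0$. Lee, Lee and Lee (2021) obtained the rate $n^{-2\alpha/(2\alpha+1)}$ under squared spectral norm loss, assuming that $\alpha$ is known and $\log(p_0+q)=o(n)$. We show that for every $n$, $p_0$ and $q$ the minimax risk is of order
$$\frac1n\min\Big\{n^{1/(2\alpha+1)},\ \{n(p_0\wedge q)\}^{1/(2\alpha+2)},\ p_0\vee q\Big\}.$$
The earlier rate is thus optimal only when both dimensions are at least of order $n^{1/(2\alpha+1)}$. We construct an estimator and a post-processed posterior that attain the minimax rate without logarithmic loss and without knowing any parameter of the class. For $\alpha\ge1/2$, a semidefinite program also attains it in all dimensions. For each $\alpha<1/2$, a lower bound for low-degree polynomials suggests that no efficient method does.

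## 1 Introduction

Suppose we have $n$ independent observations from the regression model
$$Y_i=CX_i+\epsilon_i,\qquad X_i\in\mathbb R^{p_0},\quad Y_i\in\mathbb R^q .$$
When $Z_i=(X_i^T,Y_i^T)^T\sim N_p(0,\Sigma_0)$ with $p=p_0+q$, the coefficient matrix is the *conditional mean operator*
$$C=\psi(\Sigma_0)=\Sigma_{0,YX}\Sigma_{0,XX}^{-1}.$$
If the coordinates are ordered in time, $C$ maps the observed past to the best forecast of the future. It is then natural to let covariances decay with distance, as in the bandable classes of Bickel and Levina (2008).

For the covariance itself, Cai, Zhang and Zhou (2010) found the minimax rate, and Cai and Yuan (2012) attained it adaptively. In high dimensions that rate is $n^{-2\alpha/(2\alpha+1)}+(\log p)/n$. Lee, Lee and Lee (2021), cited below as LLL, observed that the second term should not appear for $C$. They proposed a blockwise tapering estimator and a post-processed posterior with rate $n^{-2\alpha/(2\alpha+1)}$, for known $\alpha$ and $\log p=o(n)$. Their matching lower bound is stated without a condition on $q$, but its construction uses about $n^{1/(2\alpha+1)}$ responses. It therefore does not cover short-horizon forecasting.

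Liu and Ren (2020) studied precision matrices with a bandable Cholesky factor. They obtained the rate $n^{-(2\alpha+1)/(2\alpha+2)}$ under normalized Frobenius loss by thresholding scalar regressions, which corresponds to the case $q=1$ of our problem. We know of no result for the range between this case and that of LLL.

In this paper we determine the rate over the whole range. Put $d=p_0\wedge q$, $D=p_0\vee q$ and
$$r_n=\frac1n\min\big\{n^{1/(2\alpha+1)},\ (nd)^{1/(2\alpha+2)},\ D\big\}.\tag{1}$$
We prove that the minimax risk is of order $r_n$, with constants that do not depend on $n$, $p_0$ or $q$. There are three regimes.

| Dimensions | Minimax risk |
|---|---|
| $d\ge n^{1/(2\alpha+1)}$ | $n^{-2\alpha/(2\alpha+1)}$ |
| $d<n^{1/(2\alpha+1)}$ and $D\ge(nd)^{1/(2\alpha+2)}$ | $d^{1/(2\alpha+2)}\,n^{-(2\alpha+1)/(2\alpha+2)}$ |
| $d<n^{1/(2\alpha+1)}$ and $D<(nd)^{1/(2\alpha+2)}$ | $D/n$ |

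For example, with $\alpha=0.1$, many covariates and a fixed number of responses, the rate improves from $n^{-1/6}$ to $n^{-6/11}$. One estimator attains all these rates simultaneously.

Section 2 defines the estimator and gives the minimax analysis. Section 3 treats the post-processed posterior, Section 4 treats computation, and Section 5 lists the remaining questions. The proofs are in Appendix A.

## 2 Adaptive window estimator and minimax analysis

### 2.1 Notation

We write $\|B\|$ for the spectral norm and $\|B\|_S$ for the largest absolute row or column sum, so that $\|B\|\le\|B\|_S$. The indicator function is $I(\cdot)$, and $S_n=n^{-1}\sum_iZ_iZ_i^T$. For $\alpha,M>0$ and $0<M_1<M_0$, the bandable class is
$$\mathcal F_\alpha=\Big\{\Sigma=\Sigma^T:\ \max_j\sum_{i:|i-j|\ge k}|\sigma_{ij}|\le Mk^{-\alpha}\ \ \forall k\ge1,\quad M_1\le\lambda_{\min}(\Sigma)\le\lambda_{\max}(\Sigma)\le M_0\Big\}.$$
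The displayed definition in LLL sums over all pairs $(i,j)$, whereas their lower bound and the works they follow use the columnwise sum above. The all-pairs class is smaller, so our upper bounds cover it too.

The notation $x\preceq y$ means $x\le cy$ for a constant $c$ depending only on $\alpha,M,M_0,M_1$. "Large $n$" refers to a threshold depending only on the same quantities. We put $\bar M=(M_0+M_1)/2$ and $m_n=\lceil n/\log(en)\rceil$.

We number covariates and responses *outward from the boundary between them*. Covariate $j$ is coordinate $p_0+1-j$ of $Z$, and response $i$ is coordinate $p_0+i$, so their distance is $i+j-1$. The *window* of size $K$ consists of the first $K\wedge p_0$ covariates and the first $K\wedge q$ responses. The corresponding principal submatrix of $A$ is $A^{[K]}$, and $C^{[K]}=\psi(\Sigma_0^{[K]})$. Vectors and matrices are padded with zeros when necessary.

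### 2.2 Adaptive window estimator

The construction rests on the fact that $C$ inherits the decay of $\Sigma_0$.

**Theorem 2.1.** *For all $\Sigma_0\in\mathcal F_\alpha$ and all integers $k,K\ge1$:*

1. $\max_j\sum_{i:|i-j|\ge k}|(\Sigma_0^{-1})_{ij}|\preceq k^{-\alpha}$, *in the original ordering;*
2. $\|(B_{ij}I(i\vee j>k))\|_S\preceq k^{-\alpha}$ *for $B=C$ and for $B=C^{[K]}$;*
3. $\|C-C^{[K]}\|\preceq K^{-\alpha}I(K<D)$.

Part 1 removes the factor $\log k$ from the bandwidth in Theorem 2.1 of LLL. It is a quantitative form of known results on inverse-closed matrix algebras (Gröchenig and Leinert, 2006; Gröchenig and Klotz, 2010). Appendix A.1 gives a short proof by the squaring argument of Brandenburg (1975).

Least squares in a window of size $k$ has squared bias $k^{-2\alpha}$ and variance $k/n$. When $d<k$ one can do better. If $q=d$, say, then for a unit vector $u$ the entries of $C^Tu$ beyond position $k$ have $\ell_1$ norm at most of order $d^{1/2}k^{-\alpha}$. Remote covariates should therefore be kept and penalized. For an integer $k\ge1$, define
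$$a_k=d\wedge k,\qquad K_k=\begin{cases}k,&k\le d,\\ k2^k,&k>d,\end{cases}\qquad \ell_k(j)=\lceil\log_2(j/k)\rceil\vee0 .$$
The coefficient block of the window $K_k$ has shorter side $a_k$. Let
$$\mathcal V_k=\Big\{v\in\mathbb R^{K_k}:\ \|v\|_2\le1,\ \sum_j\ell_k(j)^{1/2}|v_j|\le k^{1/2}\Big\}.$$
These sets increase with $k$. When $v\in\mathcal V_k$ is indexed by covariates or by responses, its coordinates beyond $p_0$ or $q$ are required to vanish. Define the seminorms
$$N_k(W)=\max_{u,v\in\mathcal V_k}u^TWv,\qquad P_k(B)=(a_k/k)^{1/2}\,\big\|\big(\ell_k(i\vee j)^{1/2}B_{ij}\big)\big\|_S .$$

Fix a largest scale $m\le m_n$; the default is $m=m_n$. For a positive semidefinite $p\times p$ matrix $A$, put
$$\mu_-=\min_{v\in\mathcal V_m,\ \|v\|_2=1}v^TA_{XX}v,\qquad \mu_+=\max_{v\in\mathcal V_m}v^TA_{XX}v\ \vee\ \max_{u\in\mathcal V_m}u^TA_{YY}u .$$
If $\mu_-=0$, set $\phi(A)=0$. Otherwise proceed in two steps.

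**(a) Fitting.** For each $k\le m$, let $\phi_k(A)$ minimize
$$F_k(B)=N_k(A_{YX}-BA_{XX})+\mu_-P_k(B)\tag{2}$$
over matrices $B$ supported on the window $K_k$. The function $F_k$ is convex, and coercive by (9) below. We take the minimizer of least Frobenius norm.

**(b) Selection.** Put $w=10^4\mu_+/\mu_-$, and let $\hat k$ be the smallest minimizer over $k\le m$ of
$$G(k)=\max_{k\le l\le m}\big[\|\phi_k(A)-\phi_l(A)\|-2w(l/n)^{1/2}\big]_++w(k/n)^{1/2}.\tag{3}$$
Set $\phi(A)=\phi_{\hat k}(A)$ if this matrix has norm at most $n$, and $\phi(A)=0$ otherwise.

We call $\phi(S_n)$ the *adaptive window estimator*. It uses none of $\alpha,M,M_0,M_1$.

Several ingredients are borrowed. Fitting residual correlations follows the Dantzig selector of Candès and Tao (2007), and (3) is a rule of the type of Goldenshluger and Lepski (2011). The weights $\ell_k(j)^{1/2}$ are the threshold levels of Liu and Ren (2020). Inverting local blocks also appears there and in Hu and Negahban (2017).

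### 2.3 Minimax analysis of the adaptive window estimator

The bias at scale $k$ is
$$b_k=(a_k/k)^{1/2}\,k^{-\alpha}\,I(k<D),$$
which is nonincreasing in $k$. The factor $(a_k/k)^{1/2}$ is the gain over truncation.

**Theorem 2.2.** *For all $n,p_0,q\ge1$ and $1\le m\le m_n$,*
$$\sup_{\Sigma_0\in\mathcal F_\alpha}E\|\phi(S_n)-\psi(\Sigma_0)\|^2\preceq\min_{k\le m}\Big(\frac kn+b_k^2\Big).$$
*For $m=m_n$, the right side is $\preceq r_n$.*

For the last assertion, take $k_*=\lceil nr_n\rceil$. According to which term attains the minimum in (1), use $b_k^2\le k^{-2\alpha}$, or $b_k^2\le dk^{-2\alpha-1}$, or $b_D=0$. In each case
$$k_*/n+b_{k_*}^2\le3r_n .\tag{4}$$
For large $n$ we have $k_*\le m_n$. For bounded $n$ the assertion is immediate, since $r_n\ge1/n$.

**Theorem 2.3.** *For all $n,p_0,q\ge1$,*
$$\inf_{\hat C}\sup_{\Sigma_0\in\mathcal F_\alpha}E\|\hat C-\psi(\Sigma_0)\|^2\succeq r_n .$$

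The proofs are in Appendices A.2 and A.3. Together, the two theorems show that $r_n$ is the minimax rate and that adaptation costs only a constant factor. They also show that the lower bound in Theorem 2.5 of LLL needs the additional hypothesis $q\succeq n^{1/(2\alpha+1)}$.

**Remark 2.4.** No choice of bandwidth lets blockwise tapering attain $r_n$ when $q=1$. Fix the tuning constant $a$ of LLL and assume the conditions of their Theorem 2.4. Their estimator ignores all covariates beyond $b=2\lfloor ak\log k\rfloor$. A single covariance of order $b^{-\alpha}$ between the response and covariate $b+1$ therefore forces risk $\succeq b^{-2\alpha}$.

At $\Sigma_0=\bar MI_p$, the matrix that they invert has norm $O_P(1)$, by Theorem 2 of Cai, Zhang and Zhou (2010). The tapered cross-covariance has squared norm at least $\bar M(S_n)_{YY}\chi^2_{\lfloor k/2\rfloor}/n$, so the risk there is at least of order $k/n$. The worst-case risk is thus at least of order $(n\log n)^{-2\alpha/(2\alpha+1)}$, which exceeds $r_n$ by a power of $n$.

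## 3 Adaptive window post-processed posterior

The map $\phi$ can also serve as a post-processing function in the sense of Lee, Lee and Lee (2020).

- **(a) Initial posterior.** Take the prior $IW_p(B_0,\nu_0)$, with density proportional to $|\Sigma|^{-\nu_0/2}\exp\{-\operatorname{tr}(\Sigma^{-1}B_0)/2\}$, where $B_0$ is positive definite and $\nu_0>2p$. Draw $\Sigma$ from the posterior $IW_p(B_0+nS_n,\nu_0+n)$.
- **(b) Post-processing.** Report $\phi(\Sigma)$, computed with $m=m_n$.

We measure performance by the P-risk of Lee and Lee (2018), which is the expected posterior loss.

**Theorem 3.1.** *Suppose $\|B_0\|\vee(\nu_0-2p)\le\gamma n^{1/2}$. There is a constant $c$, depending only on $\alpha,M,M_0,M_1,\gamma$, such that for all $n,p_0,q\ge1$,*
$$\sup_{\Sigma_0\in\mathcal F_\alpha}E_{\Sigma_0}E\big\{\|\phi(\Sigma)-\psi(\Sigma_0)\|^2\mid Z_1,\dots,Z_n\big\}\le c\,r_n .$$

The proof is in Appendix A.2. By Jensen's inequality, the P-risk of any procedure is at least the risk of its posterior mean. Theorem 2.3 therefore shows that this rate is optimal. The fixed prior $IW_p(I_p,2p+1)$ works for every $\alpha$.

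## 4 Computational analysis

### 4.1 Polynomial-time estimators

If $m\le d$, every $P_k$ vanishes on its window, $\phi_k(A)=\psi(A^{[k]})$, and $\mu_\pm$ are extreme eigenvalues. With $m=d\wedge m_n$, the estimator is therefore computable in polynomial time. By Theorem 2.2 and (4), it adaptively attains $r_n$ whenever $d\ge n^{1/(2\alpha+1)}$.

For $k>d$, evaluating $N_k$ resembles a sparse singular value problem. We can avoid it by sample splitting. Let $n\ge2$ and $K_k'=\lceil k^2/a_k\rceil$, which satisfies $k\le K_k'\le K_k$. Split the sample into halves, and let $\tilde C_1,\tilde C_2$ be the two (minimum-norm) least squares estimates in the window $K_k'$. Transpose them if $q>p_0$, so that they have $a_k$ rows. Define
$$\Phi(B)=\max_{u\in\mathbb R^{a_k},\ \|u\|_2=1}u^T(\tilde C_1-B)(\tilde C_2-B)^Tu+P_k(B)^2 .$$
With $U=(\tilde C_1+\tilde C_2)/2$ and $V=(\tilde C_1-\tilde C_2)/2$, the first term equals $\lambda_{\max}\{(U-B)(U-B)^T-VV^T\}$. Minimizing $\Phi$ is thus a semidefinite program, by a Schur complement.

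Let $\check B$ minimize $\Phi$ to within $1/n$. Let $\check C_k$ be $\check B$, transposed back if necessary, and replaced by zero if its norm exceeds $n$.

**Theorem 4.1.** *If $K_k'\le m_n$, then*
$$\sup_{\Sigma_0\in\mathcal F_\alpha}E\|\check C_k-\psi(\Sigma_0)\|^2\preceq\frac kn+(a_k/k)^{1\wedge2\alpha}\,k^{-2\alpha}I(k<D).$$
*If $\alpha\ge1/2$, then $\check C_{k_*}$ has risk $\preceq r_n$ for all $p_0$ and $q$.*

The proof is in Appendix A.4.

### 4.2 A barrier for $\alpha<1/2$

The threshold $1/2$ is sharp for the low-degree method described by Kunisky, Wein and Bandeira (2019). The hard instance below is a sparse canonical correlation model. Computational barriers for such models were studied by Gao, Ma and Zhou (2017) and, with the low-degree method, by Laha and Mukherjee (2021).

**Theorem 4.2.** *Let $0<\alpha<1/2$, $q=\lfloor n^{2/(8\alpha+3)}\rfloor$, $p_0=q^2$ and $\delta=(1-2\alpha)/\{6(\alpha+1)(8\alpha+3)\}$. For large $n$ there is a prior on $\mathcal F_\alpha$ under which $\|\psi(\Sigma)\|^2\ge n^\delta r_n$ almost surely, and which has the following property. Let $Q_1$ be the resulting marginal law of the sample, and $Q_0$ its law under $\bar MI_p$. Then*
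$$\sup_f\frac{|E_{Q_1}f-E_{Q_0}f|}{(\operatorname{Var}_{Q_0}f)^{1/2}}\longrightarrow0,$$
*where the supremum is over nonconstant polynomials in the sample of degree at most $n^\delta$.*

The proof is in Appendix A.5. Any estimator with risk $\preceq r_n$ distinguishes $Q_0$ from $Q_1$ with error $O(n^{-\delta})$, by comparing its squared norm with $n^\delta r_n/4$. Theorem 4.2 is therefore evidence that no such estimator runs in polynomial time. It is not a proof of that claim, because the step from polynomials to general algorithms is heuristic.

## 5 Discussion

We have determined the minimax rate for the conditional mean operator in all dimensions, and attained it adaptively by both a point estimator and a post-processed posterior. In high dimensions the rate is governed by the smaller of the numbers of covariates and responses.

The computational picture is less complete. The semidefinite estimator needs $\alpha$ to choose its scale. For $\alpha<1/2$ and $d<n^{1/(2\alpha+1)}$, we have not found the best rate attainable in polynomial time. Finally, our constants, including $10^4$ in the selection rule, were chosen to simplify the proofs. We have run no simulations, and practical use would require calibration.

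## Appendix A. Proofs of the theorems

### A.1 Proof of Theorem 2.1

For a square matrix $A$ in the original ordering, put
$$R_k(A)=(a_{ij}I(|i-j|\ge k)),\qquad |A|_\alpha=\|A\|\vee\sup_{k\ge1}k^\alpha\|R_k(A)\|_S,\qquad\theta=\frac{2\alpha}{2\alpha+1}.$$
Each row and column of $A-R_k(A)$ has fewer than $2k$ nonzero entries and Euclidean norm at most $\|A\|$. Hence $\|A\|_S\le(2k)^{1/2}\|A\|+k^{-\alpha}|A|_\alpha$. For $A\ne0$, the choice $k=\lceil(|A|_\alpha/\|A\|)^{2/(2\alpha+1)}\rceil$ gives
$$\|A\|_S\le3\|A\|^\theta|A|_\alpha^{1-\theta}.$$

If $|i-j|\ge k$, then for every $l$ one of $|i-l|$ and $|l-j|$ is at least $\lceil k/2\rceil$. It follows that $|AB|_\alpha\le2^\alpha(|A|_\alpha\|B\|_S+\|A\|_S|B|_\alpha)$. With $c_\alpha=6\cdot2^\alpha$, we obtain
$$|AB|_\alpha\le c_\alpha|A|_\alpha|B|_\alpha,\qquad|A^2|_\alpha\le c_\alpha\|A\|^\theta|A|_\alpha^{2-\theta}.\tag{5}$$

Let $T=I_p-\Sigma_0/M_0$ and $\rho=1-M_1/M_0\in(0,1)$. Then $\|T\|\le\rho$ and $|T|_\alpha\le1\vee(M/M_0)$. By (5), the numbers $x_r=\rho^{-2^r}|T^{2^r}|_\alpha$ satisfy $x_{r+1}\le c_\alpha x_r^{2-\theta}$. Thus $x_r\le\exp\{c(2-\theta)^r\}$ for some $c\preceq1$. Since $2-\theta<2$, we get $\sum_r|T^{2^r}|_\alpha\preceq1$.

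The identity $\Sigma_0^{-1}=M_0^{-1}\prod_{r\ge0}(I_p+T^{2^r})$ and (5) now give
$$|\Sigma_0^{-1}|_\alpha\le M_0^{-1}\prod_{r\ge0}\big(1+c_\alpha|T^{2^r}|_\alpha\big)\preceq1 .$$
This proves part 1.

Contiguous principal submatrices of $\Sigma_0$ belong to $\mathcal F_\alpha$ in their own dimension, so $|\Sigma_{0,XX}^{-1}|_\alpha\preceq1$. Place $\Sigma_{0,YX}$ and $\Sigma_{0,XX}^{-1}$ in their original positions in two $p\times p$ zero matrices. By (5), the product has $|\cdot|_\alpha\preceq1$. Since $i\vee j>k$ implies $i+j-1\ge k$, part 2 follows for $C$. The same argument applies to $\Sigma_0^{[K]}$.

For part 3, let $\mathcal I$ and $\mathcal J$ be the responses and covariates in the window, and let $\mathcal J'$ be the remaining covariates. From $\Sigma_{0,YX}=C\Sigma_{0,XX}$ we get
$$C^{[K]}-C_{\mathcal I\mathcal J}=C_{\mathcal I\mathcal J'}\,\Sigma_{0,\mathcal J'\mathcal J}\,\Sigma_{0,\mathcal J\mathcal J}^{-1}.$$
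By part 2, both $\|C_{\mathcal I\mathcal J'}\|$ and $\|C-C_{\mathcal I\mathcal J}\|$ are $\preceq K^{-\alpha}$. Both vanish if $K\ge D$. ∎

### A.2 Proofs of Theorems 2.2 and 3.1

We first give four deterministic lemmas. The first is a weighted version of the sorting argument used by Candès and Tao (2007).

**Lemma A.1.** *For $1\le r\le K_k$, there is a set $\mathcal N\subset\sqrt2\,(\mathcal V_k\cap\mathbb R^r)$ of at most $e^{9k}$ unit vectors such that $\mathcal V_k\cap\mathbb R^r\subset5\operatorname{conv}(\mathcal N)$.*

*Proof.* Write $\ell=\ell_k$. For $k<j\le r$ we have $1\le\ell(j)\le k$, and at most $k2^{l-1}$ indices have $\ell(j)=l$. Call $J\subset\{k+1,\dots,r\}$ *admissible* if $\sum_{j\in J}\ell(j)\le2k$. The number of admissible sets is at most
$$4^{2k}\prod_{j>k}(1+4^{-\ell(j)})\le16^k\exp\Big(\sum_{l\ge1}k2^{l-1}4^{-l}\Big)=16^ke^{k/2}.$$

For each admissible $J$, take a $1/2$-net of the unit sphere on the coordinates $\{1,\dots,k\wedge r\}\cup J$. There are at most $3k$ such coordinates, so $5^{3k}$ points suffice. Twice the convex hull of this net contains the unit ball on these coordinates. Let $\mathcal N$ be the union of the nets. Then $|\mathcal N|\le e^{9k}$, and $\mathcal N\subset\sqrt2\,\mathcal V_k$ by the Cauchy–Schwarz inequality.

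Given $v\in\mathcal V_k\cap\mathbb R^r$, sort the indices $j>k$ by decreasing $|v_j|/\ell(j)^{1/2}$. Cut the list into consecutive admissible groups $J_1,J_2,\dots$, each of total weight at least $k$ except possibly the last. For $j\in J_{h+1}$,
$$\frac{|v_j|}{\ell(j)^{1/2}}\le\frac1k\sum_{i\in J_h}\ell(i)^{1/2}|v_i| .$$
Consequently,
$$\sum_{h\ge1}\|v_{J_{h+1}}\|_2\le\frac{(2k)^{1/2}}k\sum_i\ell(i)^{1/2}|v_i|\le\sqrt2 .$$
The rest of $v$ is supported on $\{1,\dots,k\}\cup J_1$ and has norm at most one. Hence $v\in2(1+\sqrt2)\operatorname{conv}(\mathcal N)\subset5\operatorname{conv}(\mathcal N)$. ∎

**Lemma A.2.** *If $B$ is supported on the window $K_k$, then for unit vectors $u$ and $v$, both $B^Tu$ and $Bv$ belong to $\{\|B\|\vee P_k(B)\}\,\mathcal V_k$.*

*Proof.* By symmetry, assume that $B$ is supported on its first $a_k$ rows. The claim for $Bv$ holds because $\ell_k(i)=0$ for $i\le k$. For $B^Tu$, we have $\|B^Tu\|_2\le\|B\|$ and
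$$\sum_j\ell_k(j)^{1/2}|(B^Tu)_j|\le\sum_{i\le a_k}|u_i|\,\max_i\sum_j\ell_k(j)^{1/2}|B_{ij}|\le k^{1/2}P_k(B).\qquad∎$$

**Lemma A.3.** *For $\Sigma_0\in\mathcal F_\alpha$ and all $k,K$, we have $P_k(C^{[K]})\preceq b_k$ and $\|C-C^{[K_k]}\|\preceq b_k$.*

*Proof.* Both quantities vanish for $k\ge D$. Otherwise, use $\ell_k(j)^{1/2}\le\ell_k(j)=\sum_{r\ge0}I(j>2^rk)$ and Theorem 2.1(2) to get
$$P_k(C^{[K]})\preceq(a_k/k)^{1/2}\sum_{r\ge0}(2^rk)^{-\alpha}\preceq b_k .$$
The second bound follows from Theorem 2.1(3), since $(k2^k)^{-\alpha}\preceq k^{-\alpha-1/2}$. ∎

**Lemma A.4.** *Suppose $\|\phi_k(A)-C\|\le\beta_k+w(k/n)^{1/2}$ for all $k\le m$, where $\beta_k$ is nonincreasing. Then*
$$\|\phi_{\hat k}(A)-C\|\le\min_{k\le m}\{3\beta_k+4w(k/n)^{1/2}\}.$$

*Proof.* Fix $k$. The triangle inequality gives $G(\hat k)\le G(k)\le2\beta_k+w(k/n)^{1/2}$. If $\hat k\le k$, then $\|\phi_{\hat k}(A)-\phi_k(A)\|\le G(\hat k)+2w(k/n)^{1/2}$, and the bound follows. If $\hat k>k$, the error is at most $\beta_k+w(\hat k/n)^{1/2}\le\beta_k+G(\hat k)$. ∎

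Both theorems follow from the next proposition.

**Proposition A.5.** *Let $\Sigma_0\in\mathcal F_\alpha$. Let $A$ be a random positive semidefinite matrix such that, for every fixed $x\in\mathbb R^p$ and $0<t\le n/100$,*
$$\Pr\big\{|x^T(A-\Sigma_0)x|>7(t/n)^{1/2}x^T\Sigma_0x\big\}\le He^{-t}.\tag{6}$$
*Then $E\|\phi(A)-C\|^2\preceq\min_{k\le m}(k/n+b_k^2)$, with a constant that also depends on $H$.*

*Proof.* Since $\|\phi(A)\|\le n$ and $\|C\|\le M_0/M_1$, we may assume that $n$ is large.

*Step 1: uniform deviations.* Let $\mu_0\in[M_1,M_0]$ be the value of $\mu_+$ at $\Sigma_0$. Suppose that $x^T\Sigma_0x$ and $y^T\Sigma_0y$ are at most $2\mu_0$. Applying (6) to $x\pm y$ shows that $|x^T(A-\Sigma_0)y|\le14\mu_0(t/n)^{1/2}$, except with probability $2He^{-t}$.

Let $T_1,T_2$ be fixed linear maps into $\mathbb R^p$ with $(T_iv)^T\Sigma_0T_iv\le\mu_0$ for $v\in\mathcal V_k$. Take a union bound over the at most $e^{18k}$ pairs of net points from Lemma A.1, with $t=19k+s$. For $k\le m$ and $0<s\le m_n$, we obtain
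$$\Pr\Big\{\max_{u,v\in\mathcal V_k}|(T_1u)^T(A-\Sigma_0)T_2v|>350\mu_0\Big(\frac{19k+s}n\Big)^{1/2}\Big\}\le2He^{-k-s}.\tag{7}$$

First apply (7) to the blocks $XX$ and $YY$, with $k=m$ and $s=m_n$. Since $m_n/n\to0$, the deviations of both quadratic forms on $\mathcal V_m$ are at most $M_1/2$, except with probability $4He^{-m_n}$. When they are,
$$\mu_-\ge M_1/2,\qquad\mu_0/2\le\mu_+\le2M_0 .\tag{8}$$

Next let $C_k=C^{[K_k]}$ and $\zeta_k=N_k(A_{YX}-C_kA_{XX})$. Take $T_1u=(-C_k^Tu,\,u)$ and $T_2v=(v,\,0)$. For $u,v$ in the window, the residual $u^T(Y-C_kX)$ is uncorrelated with $v^TX$, and its variance is at most that of $u^TY$. Hence (7) applies, and the maximum in it equals $\zeta_k$. Put
$$\xi=\max_{k\le m}\big[\zeta_k-350\mu_0(19k/n)^{1/2}\big]_+ .$$
Summing (7) over $k$ gives $\Pr\{\xi>350\mu_0(s/n)^{1/2}\}\le2He^{-s}$ for $0<s\le m_n$.

Let $\mathcal E$ be the event that (8) holds and $\xi\le350\mu_0(m_n/n)^{1/2}$. Then
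$$\Pr(\mathcal E^c)\le6He^{-m_n},\qquad E\{\xi^2I(\mathcal E)\}\preceq H/n .$$

*Step 2: the error at a fixed scale.* We claim that every $\Delta$ supported on the window $K_k$ satisfies
$$\mu_-\|\Delta\|\le N_k(\Delta A_{XX})\vee\mu_-P_k(\Delta).\tag{9}$$
This is clear if $\|\Delta\|\le P_k(\Delta)$. Otherwise, take leading unit singular vectors $u=\Delta v/\|\Delta\|$ and $v=\Delta^Tu/\|\Delta\|$. By Lemma A.2, both belong to $\mathcal V_k\subset\mathcal V_m$. Therefore
$$N_k(\Delta A_{XX})\ge u^T\Delta A_{XX}v=\|\Delta\|\,v^TA_{XX}v\ge\mu_-\|\Delta\|,$$
which proves (9).

Apply (9) to $\Delta=\phi_k(A)-C_k$. By the triangle inequality, its right side is at most $F_k(\phi_k(A))+F_k(C_k)\le2F_k(C_k)$. Thus
$$\|\phi_k(A)-C_k\|\le2\zeta_k/\mu_-+2P_k(C_k).$$
On $\mathcal E$, Lemma A.3, (8) and the inequality $1400\sqrt{19}<10^4$ now give, for some $c\preceq1$ and all $k\le m$,
$$\|\phi_k(A)-C\|\le cb_k+4\xi/M_1+w(k/n)^{1/2}.$$

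*Step 3: selection.* On $\mathcal E$ we have $w\preceq1$. Lemma A.4 with $\beta_k=cb_k+4\xi/M_1$ yields
$$\|\phi_{\hat k}(A)-C\|^2\preceq\min_{k\le m}(k/n+b_k^2)+\xi^2 .$$
Once $n\ge2\|C\|$, replacing a matrix of norm greater than $n$ by zero cannot increase its distance from $C$. Finally, $\mathcal E^c$ contributes at most $6H(n+M_0/M_1)^2e^{-m_n}\preceq H/n$ to the risk. ∎

*Proof of Theorem 2.2.* We use the bound of Laurent and Massart (2000), which holds for all real $N>0$:
$$\Pr\{|\chi^2_N/N-1|>2(t/N)^{1/2}+2t/N\}\le2e^{-t}.\tag{10}$$
For $x\neq0$ we have $x^TS_nx/x^T\Sigma_0x\sim\chi_n^2/n$. Hence (6) holds for $A=S_n$ with $H=2$. ∎

*Proof of Theorem 3.1.* Let $A$ be a draw from the initial posterior, considered jointly with the data. Given the data, $x^T(B_0+nS_n)x/x^TAx$ has the $\chi^2_{n+\nu_0-2p}$ distribution (Muirhead, 1982, Theorem 3.2.12). Hence
$$\frac{x^TAx}{x^T\Sigma_0x}\ \overset{d}{=}\ \frac{\chi_n^2+x^TB_0x/x^T\Sigma_0x}{\chi^2_{n+\nu_0-2p}} .$$

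Let $h=\gamma^2(1\vee M_1^{-2})$, $h\le t\le n/100$ and $\varepsilon=(t/n)^{1/2}\le0.1$. Then $\|B_0\|/(nM_1)$ and $(\nu_0-2p)/n$ are at most $\varepsilon$. By (10), except with probability $4e^{-t}$, the ratio lies in
$$\Big[\frac{1-2.2\varepsilon}{(1+\varepsilon)(1+2.2\varepsilon)},\ \frac{1+3.2\varepsilon}{1-2.2\varepsilon}\Big]\subset[1-7\varepsilon,\ 1+7\varepsilon].$$
Thus (6) holds with $H=4e^h$, being trivial for $t<h$. Proposition A.5 and (4) complete the proof. ∎

### A.3 Proof of Theorem 2.3

We use Assouad's method. Assume $q\le p_0$; in the other case, transpose the block below. Put $b=\lfloor nr_n\rfloor\ge nr_n/2$ and $a=d\wedge b$. By (1),
$$b\le D\wedge n,\qquad b^{2\alpha+2}\le na .$$
Let $c_0=\min\{2^{-\alpha}M,\ (M_0-M_1)/2,\ M_1/4\}$ and $\tau=c_0(na)^{-1/2}$. For $\omega\in\{-1,1\}^b$, define $\Sigma(\omega)$ by
$$\Sigma_{XX}=\bar MI_{p_0},\qquad\Sigma_{YY}=\bar MI_q,\qquad\Sigma_{YX}=\tau\mathbf 1_a\omega^T,$$
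where $\mathbf 1_a$ is the vector of $a$ ones.

All nonzero entries of $\Sigma(\omega)$ are at distance less than $2b$ from the diagonal. The off-diagonal absolute column sums are at most $b\tau\le c_0b^{-\alpha}\le M(2b)^{-\alpha}$. The eigenvalues are within $\tau(ab)^{1/2}\le c_0$ of $\bar M$. Hence $\Sigma(\omega)\in\mathcal F_\alpha$.

Let $\Sigma,\Sigma'$ correspond to sign vectors that differ in one coordinate. The two Kullback–Leibler divergences between the laws of the sample add up to
$$\frac n2\operatorname{tr}\{\Sigma'^{-1}(\Sigma-\Sigma')\Sigma^{-1}(\Sigma-\Sigma')\}\le\frac{n}{2M_1^2}\,8a\tau^2\le\frac14 .$$
By Pinsker's inequality, their total variation distance is at most $1/2$.

For any estimator $\hat C$, put $g=a^{-1/2}\hat C^T\mathbf 1_a$ and $\eta=c_0/(\bar Mn^{1/2})$. Since $\psi(\Sigma(\omega))=\tau\mathbf 1_a\omega^T/\bar M$,
$$\|\hat C-\psi(\Sigma(\omega))\|^2\ge\sum_{j\le b}(g_j-\eta\omega_j)^2 .$$
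Pointwise, $(g_j-\eta)^2+(g_j+\eta)^2\ge2\eta^2$. So for two sign vectors that differ only at $j$, the expectations of the $j$th summand add up to at least $\eta^2$. Averaging over $\omega$ shows that the maximal risk is at least $b\eta^2/2\succeq r_n$. ∎

### A.4 Proof of Theorem 4.1

As before, we may assume that $n$ is large. Let $C'$ be $C^{[K_k']}$, transposed if $q>p_0$. It has size $a\times b$, where $a=a_k\le b$ and $ab\le2k^2$. Put
$$E_h=\tilde C_h-C'\quad(h=1,2),\qquad\zeta=N_k(E_1+E_2),\qquad\eta=\|E_1E_2^T\| .$$

Let $\Delta=\check B-C'$ and $s=\|\Delta\|$, and let $u$ be a leading left singular vector of $\Delta$. Since $a\le k$, we have $u\in\mathcal V_k$. Lemma A.2 gives
$$u^T(E_1-\Delta)(E_2-\Delta)^Tu\ge s^2-\zeta\{s+P_k(\check B)+P_k(C')\}-\eta .$$
On the other hand, $\Phi(\check B)\le\Phi(C')+1/n\le\eta+P_k(C')^2+1/n$. Combining these bounds and using $\zeta P_k(\check B)-P_k(\check B)^2\le\zeta^2/4$, we find
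$$s^2\le\zeta s+2\eta+1/n+\{\zeta/2+P_k(C')\}^2 .$$
By Lemma A.3, it follows that
$$s^2\preceq\zeta^2+\eta+1/n+b_k^2 .\tag{11}$$

An $r\times r'$ standard Gaussian matrix $G$ satisfies $E\|G\|\le\sqrt r+\sqrt{r'}$. If $r\ge r'$, its least singular value exceeds $\sqrt r-\sqrt{r'}-t$ with probability at least $1-e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Let $\mathbb X_h$ be the design matrix of half $h$ in the window. Since $K_k'\le m_n=o(n)$, we have $\lambda_{\min}(\mathbb X_h^T\mathbb X_h)\succeq n$ for both $h$, outside an event of exponentially small probability. That event contributes $\preceq1/n$ to the risk, because $\|\check C_k\|\le n$.

Condition on designs outside this event. Before transposition, the least squares error has the law of $\Gamma^{1/2}G_h(\mathbb X_h^T\mathbb X_h)^{-1/2}$. Here $G_1,G_2$ are independent standard Gaussian matrices, and $\Gamma$ is the residual covariance in the window, so $\|\Gamma\|\le M_0$. In either orientation, we can therefore write $E_h=L_hG_hR_h$ with $G_h$ of size $a\times b$ and $\|L_h\|\,\|R_h\|\preceq n^{-1/2}$.

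By Lemma A.1, $\zeta$ is at most 25 times the maximum of $e^{18k}$ centered Gaussian variables, each with variance $\preceq1/n$. Hence $E\zeta^2\preceq k/n$. The matrix $R_1E_2^T$ has rank at most $a$, so conditioning on $E_2$ gives
$$E\eta\preceq(a/n)^{1/2}E\|E_2\|\preceq(ab)^{1/2}/n\preceq k/n .$$
Theorem 2.1(3) gives $\|C-C^{[K_k']}\|^2\preceq(a_k/k)^{2\alpha}k^{-2\alpha}I(k<D)$. Together with (11), this proves the first assertion.

If $\alpha\ge1/2$, the bound is $k/n+b_k^2$. Moreover $k_*\le2n^{1/2}$ and $k_*\le2(nd)^{1/3}$, so
$$K_{k_*}'\le k_*+k_*^2/d+1\le2n^{1/2}+4n^{2/3}+1\le m_n$$
for large $n$. The second assertion follows from (4). ∎

### A.5 Proof of Theorem 4.2

Let $u$ be uniform on $\{\pm q^{-1/2}\}^q$. Divide the covariates into $q$ blocks of length $q$. Independently of $u$, let $v$ have one entry $\pm q^{-1/2}$ in each block and zeros elsewhere, with independent uniform positions and signs. Put $\rho^2=q^{3/2}n^{-1-\delta}$ and
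$$\Sigma_{XX}=\bar MI_{p_0},\qquad\Sigma_{YY}=\bar MI_q,\qquad\Sigma_{YX}=\bar M\rho\,uv^T .$$

The off-diagonal absolute column sums are at most $\bar M\rho$, and all nonzero entries are at distance less than $2q^2$ from the diagonal. Since $q^{4\alpha+3/2}\le n$, we have $\rho^2\le n^{-\delta}q^{-4\alpha}$. Thus $\Sigma\in\mathcal F_\alpha$ for large $n$. Also $\|\psi(\Sigma)\|=\rho$, and
$$\frac{\rho^2}{r_n}\ge n^{-\delta}\frac{q^{3/2}}{(nq)^{1/(2\alpha+2)}}\succeq n^{2\delta},$$
which exceeds $n^\delta$ for large $n$.

Rescale the data so that $\bar M=1$, and let $h_l$ be the orthonormal Hermite polynomials. By Mehler's formula, the likelihood ratio given $(u,v)$ is
$$\prod_{i=1}^n\sum_{l\ge0}\rho^lh_l(u^TY_i)h_l(v^TX_i).$$
For standard Gaussian $Y$ and unit vectors $u,u'$, we have $E\,h_l(u^TY)h_{l'}(u'^TY)=I(l=l')\langle u,u'\rangle^l$. Let $\Lambda$ be the projection of $dQ_1/dQ_0$ in $L^2(Q_0)$ onto polynomials of degree at most $n^\delta$. With an independent copy $(u',v')$ of $(u,v)$, expanding the product gives
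$$E_{Q_0}(\Lambda-1)^2=\sum_{1\le l\le n^\delta/2}\binom{n+l-1}{l}\rho^{2l}\,E\langle u,u'\rangle^l\,E\langle v,v'\rangle^l .$$

We bound the factors separately. The binomial coefficient is at most $(2en/l)^l$. The moment $E\langle u,u'\rangle^l$ vanishes for odd $l$, and for even $l$ it is at most the Gaussian moment, hence at most $(l/q)^{l/2}$. Finally, $q|\langle v,v'\rangle|$ is bounded by a $\mathrm{Binomial}(q,1/q)$ variable. Its factorial moments are at most one, so its $l$th moment is at most the $l$th Bell number, which is at most $l^l$.

The $l$th term is therefore at most
$$\big(2en\rho^2l^{1/2}q^{-3/2}\big)^l\le\big(2en^{-\delta/2}\big)^l,$$
and the sum tends to zero. For a polynomial $f$ of degree at most $n^\delta$,
$$E_{Q_1}f-E_{Q_0}f=E_{Q_0}\{(\Lambda-1)(f-E_{Q_0}f)\}.$$
The Cauchy–Schwarz inequality completes the proof. ∎
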